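# A short proof of the Elin–Shoikhet–Zalcman theorem on backward flow-invariant domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elin, Shoikhet and Zalcman proved that a semigroup of elliptic or hyperbolic type in the disc acts as a group on some subdomain exactly when its generator has a repelling boundary null point. They also described these subdomains by a differential equation. We give a short proof by solving the equation of the semigroup in complex time. The invariant domain is obtained as a single normal limit, and the boundary analysis reduces to dominated convergence in the Herglotz formula.

## 1. The theorem and its earlier proofs

Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle. Let $(F_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-maps of $\mathbb D$ with generator $f$, so that $\partial_tF_t=-f\circ F_t$. By the Berkson–Porta formula [1],
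$$f(z)=(z-\tau)(1-\bar\tau z)p(z),\qquad \tau\in\overline{\mathbb D},\quad \operatorname{Re}p\ge0 .$$
Values and derivatives at boundary points are angular limits. As in [8], we assume throughout that $\beta=f'(\tau)$ has positive real part. Then $F_t\to\tau$ locally uniformly as $t\to\infty$ (Denjoy–Wolff).

A point $\eta\in\mathbb T\setminus\{\tau\}$ is **repelling** if $f(z)/(z-\eta)$ has a finite angular limit $f'(\eta)$ at $\eta$. Equivalently, $f$ has angular limit $0$ and $f'$ has the finite angular limit $f'(\eta)$. (Use Cauchy's estimate in one direction and integration along segments in the other.)

A **flow-invariant domain** (FID) is a nonempty domain $\Omega\subset\mathbb D$ such that every $F_t$ restricts to an automorphism of $\Omega$. On $\Omega$ we put $F_{-t}=(F_t|_\Omega)^{-1}$. We do not assume that $\Omega$ is simply connected.

For $\alpha>0$, consider holomorphic solutions $\varphi:\mathbb D\to\mathbb D$ of
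$$\alpha\,(z^2-1)\,\varphi'(z)=2f(\varphi(z)).\tag{$*_\alpha$}$$

**Theorem A** ([8, Theorems 1 and 2]). *The following are equivalent:*

1. *there is a repelling point;*
2. *there is a FID;*
3. *for some $\alpha>0$, equation $(*_\alpha)$ has a locally univalent solution.*

*More precisely:*

(a) *If $\eta$ is repelling, then $f'(\eta)<0$, and for every $\alpha\ge-f'(\eta)$ equation $(*_\alpha)$ has a univalent solution with $\varphi(-1)=\eta$.*

(b) *Every FID is the image of a univalent solution of some $(*_\alpha)$.*

(c) *Every nonconstant solution $\varphi$ of $(*_\alpha)$ is univalent, and $\Omega=\varphi(\mathbb D)$ is a FID. We have $\varphi(1)=\tau$, and $\eta=\varphi(-1)$ exists and is repelling with $f'(\eta)\ge-\alpha$. Both $\tau$ and $\eta$ lie on $\partial\Omega$. For each $z\in\Omega$, $F_t(z)$ tends to $\tau$ as $t\to+\infty$ and to $\eta$ as $t\to-\infty$.*

The arXiv version of [8, Theorem 2(b)] also asserts that every FID is a Jordan domain. That clause is false (see §6), and it is the only one omitted here.

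We also recover the description of the maximal domains. A map $\varphi$ is *isogonal* at $-1$ if $\arg\frac{\varphi(z)-\varphi(-1)}{z+1}$ has a finite angular limit there.

**Theorem B** ([8, Theorem 3 and Remark 1]). *In the situation of* (c)*, the following are equivalent: $\Omega$ is a maximal FID; $\alpha=-f'(\eta)$; $\varphi$ is isogonal at $-1$. Each repelling point corresponds to exactly one maximal FID.*

### Earlier proofs

The proof in [8] linearizes the semigroup by its Koenigs function. It then develops an integral representation for starlike functions and angle distortion theorems for starlike and spirallike functions. Independently, Contreras and Díaz-Madrigal [5] matched repelling fixed points with maximal strips in the Koenigs domain, treating the types of semigroup separately.

The simplest treatment I know is that of Bracci, Contreras, Díaz-Madrigal and Gaussier [4]; see also [3, Chapter 13]. It covers parabolic semigroups too, and describes the boundaries of the maximal domains. Its route to Theorem A uses four substantial inputs:

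- the correspondence between null points of $f$ and boundary fixed points of $F_t$ [7];
- the landing and classification of backward orbits [4, Lemma 3.5, Proposition 3.6], obtained from the Koenigs function, the Lehto–Virtanen theorem and the discrete theory of [2, 10];
- the existence of a backward orbit with prescribed hyperbolic step [4, Proposition 3.7];
- the existence of a conjugation, built by rescaling along that orbit [4, Theorem 3.10].

The last two are adapted from Poggi-Corradini [9], whose method uses the Cowen–Pommerenke inequalities.

### What is new

The theorems are known; the contribution is the proof. It uses none of these inputs, no lemma of [8], no Koenigs function, and not even the Riemann mapping theorem. Beyond the setting above, it needs only the Herglotz formula, local existence and uniqueness for differential equations, and first-course complex analysis. There are three simplifications.

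- One asymptotic formula, (5) below, replaces the landing theorems and the Cowen–Pommerenke inequalities.
- We pass to the limit in the differential equation itself. This gives the conjugation for all $t$ and with the sharp $\alpha$ in one step, without first constructing a backward orbit.
- Univalence and the description of all FIDs follow from uniqueness of solutions in complex time.

The idea of stopping at the edge of a small disc and taking a normal limit is Poggi-Corradini's [9]. The link between null points and atoms in Lemma 1(a) is also known (see [8, proof of Lemma 6] and [6]), and Lemma 1(b) is a form of Julia's lemma. We prove both. The proof of Theorem A occupies §§2–4.

## 2. The speed of the flow

The speed of the flow in the hyperbolic metric $2|dz|/(1-|z|^2)$ is
$$v(z)=\frac{2|f(z)|}{1-|z|^2}.$$
Differentiating $F_u\circ F_t=F_t\circ F_u$ at $u=0$, and then applying the Schwarz–Pick lemma, gives
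$$f\circ F_t=F_t'\cdot f,\qquad v\circ F_t\le v\qquad(t\ge0).\tag{1}$$

A holomorphic function $q$ on $\mathbb D$ with $\operatorname{Re}q\ge0$ has the Herglotz representation
$$q(z)=i\operatorname{Im}q(0)+\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,d\mu_q(\zeta),$$
where $\mu_q$ is a finite nonnegative measure. Let $z\to\xi\in\mathbb T$, with no restriction on the approach. The function $(1-|z|)\frac{\zeta+z}{\zeta-z}$ has modulus at most $2$ and tends to $0$ for each $\zeta\ne\xi$. By dominated convergence,
$$(1-|z|)\,q(z)=2\xi\,\mu_q\{\xi\}\,\frac{1-|z|}{\xi-z}+o(1).\tag{2}$$

If $\tau\in\mathbb T$, then (2) gives $\beta=\angle\lim_{z\to\tau}(1-\bar\tau z)p(z)=2\mu_p\{\tau\}$. So $\beta$ is real, and keeping only this atom of $\mu_p$ we get
$$2\operatorname{Re}p(z)\ge\beta\operatorname{Re}\frac{\tau+z}{\tau-z}.\tag{3}$$

Return to general $\tau$. Since $p\not\equiv0$ and $\operatorname{Re}p\ge0$, the function $p$ has no zeros and $\operatorname{Re}(1/p)\ge0$. For $\xi\in\mathbb T\setminus\{\tau\}$ and $0<c<\infty$ put
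$$\lambda(\xi)=\frac{|\xi-\tau|^2}{2\mu_{1/p}\{\xi\}}\in(0,\infty],\qquad E_c=\{\xi\in\mathbb T\setminus\{\tau\}:\lambda(\xi)\le c\}.\tag{4}$$

**Lemma 1.** *Let $\xi\in\mathbb T\setminus\{\tau\}$ and $0<c<\infty$.*

(a) *$\xi$ is repelling if and only if $\lambda(\xi)<\infty$, and then $f'(\xi)=-\lambda(\xi)$.*

(b) *If $z_n\to\xi$ and $\limsup v(z_n)\le c$, then $\xi\in E_c$ and the convergence is nontangential.*

(c) *$E_c$ can accumulate only at $\tau$. In particular, it is countable.*

*Proof.* Take $q=1/p$ in (2) and divide by $(z-\tau)(1-\bar\tau z)$, which tends to $\xi|\xi-\tau|^2$. This gives
$$\frac{1-|z|}{f(z)}=\frac1{\lambda(\xi)}\cdot\frac{1-|z|}{\xi-z}+o(1)\qquad(z\to\xi).\tag{5}$$
In a Stolz angle $(\xi-z)/(1-|z|)$ is bounded, so $(\xi-z)/f(z)\to1/\lambda(\xi)$ there. This proves (a). For (b), take absolute values in (5):
$$\frac1c\le\frac1{\lambda(\xi)}\liminf_{n\to\infty}\frac{1-|z_n|}{|\xi-z_n|}\le\frac1{\lambda(\xi)}.$$
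For (c), each point of $E_c$ at distance at least $\delta$ from $\tau$ has $\mu_{1/p}$-mass at least $\delta^2/(2c)$. There are only finitely many such points. ∎

## 3. Complex time

A *strip* is a set $\Sigma=\{a<\operatorname{Im}s<b\}$ with $-\infty\le a<b\le\infty$. A **strip solution** is a nonconstant holomorphic map $\psi:\Sigma\to\mathbb D$ satisfying
$$\psi'=-f\circ\psi .$$

Uniqueness for this equation, together with the identity theorem, has three consequences.

- $\psi(s+t)=F_t(\psi(s))$ for $t\ge0$.
- $\psi$ omits $\tau$, because $f(\tau)=0$ when $\tau\in\mathbb D$.
- *Gluing.* If $\psi_1(s_1)=\psi_2(s_2)$, then $\psi_1$ and the translate $\psi_2(\,\cdot-s_1+s_2)$ agree on the intersection of their strips. So they define a strip solution on the union.

The map $T_\alpha(s)=\tanh(\alpha s/2)$ sends $\Sigma_\alpha=\{|\operatorname{Im}s|<\pi/(2\alpha)\}$ conformally onto $\mathbb D$, and $T_\alpha'=\frac\alpha2(1-T_\alpha^2)$. Hence
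$$\varphi\text{ is a nonconstant solution of }(*_\alpha)\iff\varphi\circ T_\alpha\text{ is a strip solution on }\Sigma_\alpha .\tag{6}$$
Nontangential approach to $\pm1$ corresponds to $\operatorname{Re}s\to\pm\infty$ within a closed substrip. For a strip solution on $\Sigma_\alpha$, the Schwarz–Pick lemma gives
$$v(\psi(s))=\frac{2|\psi'(s)|}{1-|\psi(s)|^2}\le\frac{2|T_\alpha'(s)|}{1-|T_\alpha(s)|^2}=\frac{\alpha}{\cos(\alpha\operatorname{Im}s)}.\tag{7}$$

**Lemma 2.** *Strip solutions are injective, and their images are exactly the FIDs.*

*Proof.* Suppose $\psi(s_0+\omega)=\psi(s_0)$ with $\omega\ne0$. By gluing, $\psi(s+\omega)=\psi(s)$ whenever both sides are defined. If $\omega$ is real, then $\psi(s)=F_{n|\omega|}(\psi(s))\to\tau$, which is impossible. If $\omega$ is not real, then $\psi$ extends periodically to a bounded entire function, contradicting Liouville's theorem. So $\psi$ is injective. It conjugates $F_t$ to the translation $s\mapsto s+t$ of $\Sigma$, so its image is a FID.

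Conversely, let $\Omega$ be a FID and $z\in\Omega\setminus\{\tau\}$, so that $f(z)\neq0$. Solve $\psi'=-f\circ\psi$, $\psi(0)=z$, on a small disc $U$ about $0$, with values in $\Omega$. We have $\psi(s+t)=F_t(\psi(s))$ whenever $t$ is real and $s,s+t\in U$. Since $(F_t)_{t\in\mathbb R}$ is a group on $\Omega$, this formula extends $\psi$ to an $\Omega$-valued strip solution on $U+\mathbb R$.

By gluing, there is a largest $\Omega$-valued strip solution with $\psi(0)=z$, and two largest solutions whose images meet are translates of each other. Their images therefore partition the connected set $\Omega\setminus\{\tau\}$ into open sets. So $\Omega\setminus\{\tau\}$ is a single image. In particular it is simply connected, which forces $\tau\notin\Omega$. ∎

**Lemma 3.** *For each strip solution $\psi:\Sigma\to\mathbb D$ there is a repelling point $\eta$, called its* source*, such that $\psi(s+t)\to\eta$ as $t\to-\infty$, locally uniformly in $s$. The width of $\Sigma$ is at most $\pi/\lambda(\eta)$.*

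*Proof.* Take any substrip of finite width $\pi/\alpha$, and translate so that it is $\Sigma_\alpha$. By (7), $v(\psi(t))\le\alpha$ for real $t$.

The cluster set of $\psi(t)$ as $t\to-\infty$ is nonempty and connected. It lies on $\mathbb T$: if $t_n\to-\infty$ and $\psi(t_n)$ converged in $\mathbb D$, then $\psi(0)=F_{-t_n}(\psi(t_n))\to\tau$, which is impossible. By Lemma 1 it lies in the countable set $E_\alpha\cup\{\tau\}$. Hence it is a single point $\eta\in\mathbb T$.

We show that $\eta\ne\tau$. We may assume $\tau\in\mathbb T$. Put $w=(\tau+\psi)/(\tau-\psi)$. Then $\operatorname{Re}w>0$, $w'=2p\circ\psi$ and $|w'|/\operatorname{Re}w=v\circ\psi$. So on the real axis (3) gives
$$|w'|\le\alpha\operatorname{Re}w\le\frac\alpha\beta\operatorname{Re}w'.$$
Integrating, $|w(0)-w(t)|\le\frac\alpha\beta\operatorname{Re}w(0)$ for all $t<0$. Thus $w(t)$ stays bounded, and $\eta\ne\tau$.

Therefore $\eta\in E_\alpha$. By Montel's theorem and the maximum principle, $\psi(\,\cdot+t)\to\eta$ locally uniformly on all of $\Sigma$. So $\eta$ does not depend on the substrip, and every substrip of finite width has width $\pi/\alpha\le\pi/\lambda(\eta)$. ∎

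## 4. Existence

**Lemma 4.** *Let $\eta$ be repelling and $\lambda=\lambda(\eta)$. There is a strip solution on $\Sigma_\lambda$ with source $\eta$.*

*Proof.* The map $m=-\eta T_\lambda:\Sigma_\lambda\to\mathbb D$ tends to $\eta$ as $\operatorname{Re}s\to-\infty$, and it almost solves the equation there. Indeed, $m'=-\frac{\lambda}{2\eta}(\eta-m)(\eta+m)$, so Lemma 1(a) gives
$$g:=-\frac{f\circ m}{m'}=\frac{2\eta}{\eta+m}\cdot\frac{f\circ m}{\lambda(\eta-m)}\longrightarrow1\qquad(\operatorname{Re}s\to-\infty),$$
uniformly in closed substrips. In particular, $v(m(t))=\lambda|g(t)|\to\lambda$ as $t\to-\infty$.

By Lemma 1(c), there is a closed disc $B$ centred at $\eta$ that contains neither $\tau$ nor any other point of $E_\lambda$.

Consider the curves $t\mapsto F_n(m(t))$, $t\in\mathbb R$. By (1), the hyperbolic distance from $m(t)$ to $F_n(m(t))$ is at most $n\,v(m(t))$. So each curve tends to $\eta$ as $t\to-\infty$. On the other hand, for fixed $t$ we have $F_n(m(t))\to\tau\notin B$ as $n\to\infty$. Hence for large $n$ the curve has a first parameter $t_n$ at which it meets $\partial B$, and $t_n\to-\infty$.

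Put
$$\psi_n(s)=F_n(m(s+t_n)),\qquad s\in\Sigma_\lambda .$$
By (1),
$$g(s+t_n)\,\psi_n'(s)=-f(\psi_n(s)),\qquad v(\psi_n(0))\le v(m(t_n))\to\lambda.\tag{8}$$
By Montel's theorem, a subsequence converges locally uniformly to some $\psi:\Sigma_\lambda\to\overline{\mathbb D}$, with $\psi(0)\in\partial B$ and $\psi((-\infty,0])\subset B$.

The circle $\partial B$ misses $E_\lambda\cup\{\tau\}$, so Lemma 1(b) and (8) rule out $\psi(0)\in\mathbb T$. By the maximum principle, $\psi$ maps into $\mathbb D$. Passing to the limit in (8) gives $\psi'=-f\circ\psi$, and $\psi$ is nonconstant because $\psi(0)\ne\tau$. By Lemma 3, its source lies in $B\cap E_\lambda=\{\eta\}$. ∎

**Proof of Theorem A.** We translate the lemmas by (6), recalling that $f'(\eta)=-\lambda(\eta)<0$.

(a) Restrict the solution of Lemma 4 to $\Sigma_\alpha\subset\Sigma_{\lambda(\eta)}$. It is injective by Lemma 2.

(b) By Lemma 2, a FID is the image of an injective strip solution. By Lemma 3, its strip has finite width, so it is a translate of some $\Sigma_\alpha$.

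(c) Let $\psi=\varphi\circ T_\alpha$. By Lemma 2, $\varphi$ is univalent and $\Omega$ is a FID. We have $F_t(\psi(s))=\psi(s+t)$ for all real $t$. This tends locally uniformly to $\tau$ as $t\to+\infty$, and to the source $\eta$ as $t\to-\infty$. So $\varphi(1)=\tau$ and $\varphi(-1)=\eta$, and both points lie in $\overline\Omega\setminus\Omega$. Lemma 3 gives $\lambda(\eta)\le\alpha$.

Finally, (a) and (b) show that each of conditions 1 and 2 implies condition 3, and (c) gives both converses. ∎

## 5. Proof of Theorem B

Let $\psi=\varphi\circ T_\alpha$ have source $\eta$, and write $\lambda=\lambda(\eta)\le\alpha$. Put $\ell=\log(1-\bar\eta\psi)$, with $|\operatorname{Im}\ell|<\pi/2$.

By (7) and Lemma 1(b), $\psi(s)\to\eta$ nontangentially as $\operatorname{Re}s\to-\infty$ in any closed substrip. So $\ell'=(f\circ\psi)/(\eta-\psi)\to\lambda$ there, and
$$\ell(s+t)-\ell(t)\to\lambda s\qquad(t\to-\infty)\tag{9}$$
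locally uniformly on $\Sigma_\alpha$. Taking $s=\pm iy$ gives $\limsup_{t\to-\infty}|\operatorname{Im}\ell(t)|\le\pi/2-\lambda y$ for $0<y<\pi/(2\alpha)$. Hence
$$\operatorname{Im}\ell(t)\to0\quad\text{if }\alpha=\lambda.\tag{10}$$

*Isogonality.* For $z=T_\alpha(t+iy)$ we have $\arg(1+z)\to\alpha y$ as $t\to-\infty$. By (9),
$$\arg\frac{1-\bar\eta\varphi(z)}{1+z}=\operatorname{Im}\ell(t)+(\lambda-\alpha)y+o(1),$$
locally uniformly in $y$. An angular limit cannot depend on $y$, so it can exist only if $\alpha=\lambda$. In that case it exists by (10).

*Maximality.* Let $\psi_0$ be the solution from Lemma 4, let $\ell_0=\log(1-\bar\eta\psi_0)$, and let $P=\psi_0(\Sigma_\lambda)$. We first show that $\Omega$ meets $P$.

Since $\psi(-n)\to\eta$ nontangentially, along a subsequence $\operatorname{Im}\ell(-n)\to\theta$ with $|\theta|<\pi/2$. By the intermediate value theorem, for large $n$ we can choose $t_n\to-\infty$ with $\operatorname{Re}\ell_0(t_n)=\operatorname{Re}\ell(-n)$. Applying (9) and (10) to $\ell_0$ gives
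$$\ell_0(s+t_n)-\ell(-n)\to\lambda s-i\theta$$
locally uniformly on $\Sigma_\lambda$. The limit vanishes at $i\theta/\lambda\in\Sigma_\lambda$. By Hurwitz's theorem, $\psi(-n)\in P$ for some $n$.

So $\psi_0$ can be glued to a translate of $\psi$. By Lemma 3, the resulting strip cannot be wider than $\Sigma_\lambda$. Thus $\Omega$ is the image under $\psi_0$ of a substrip of width $\pi/\alpha$. Hence $\Omega\subset P$, with equality exactly when $\alpha=\lambda$.

By Theorem A(b), this applies to every FID with source $\eta$. Two FIDs that meet share a backward orbit, so they have the same source. Therefore $P$ is maximal, and it is the only maximal FID with source $\eta$. ∎

## 6. Two remarks

**The Jordan clause.** Example 3 of [8] already contradicts it. Let $f(z)=z(1-z)/(1+z)$ and $k(z)=z/(1-z)^2$. Then $k'f=k$, so $k\circ F_t=e^{-t}k$. The function $k$ maps $\mathbb D\setminus(-1,0]$ conformally onto $\mathbb C\setminus(-\infty,0]$. So this slit disc is a FID, and it is not a Jordan domain. The correct description of the boundaries of maximal FIDs is in [4].

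**Parabolic semigroups.** Suppose $\tau\in\mathbb T$, $f\not\equiv0$ and $\beta=0$. The inequality $\beta>0$ was needed only to exclude $\eta=\tau$ in Lemma 3. In Lemma 4 this exclusion is automatic, since $\tau\notin B$. So the same proof gives Theorem A(a) for parabolic semigroups, a case not treated in [8] but covered by [4, 5].
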